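\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\net}{\mathrm{net}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\stay}{\mathsf{stay}}
\newcommand{\leave}{\mathsf{leave}}
\newcommand{\reject}{\mathsf{reject}}

\title{A Constant-Factor Approximation Algorithm for Buy-at-Bulk Facility Location with Load-Dependent Facility Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Buy-at-Bulk Facility Location (BBFL), we open facilities and route the demands of $n$ customers to them through a network whose cost per unit length is a subadditive function of the load. If every facility also has its own subadditive cost function of the demand it receives, we call the problem L-BBFL. It includes facility location with soft capacities and several cable types. Constant approximation ratios are known for soft capacities with one cable type (Algorithmica 2009) and for BBFL with fixed opening costs (arXiv 2026). For the combination, the best ratio known to us is $O(\log n)$ (SIAM J. Comput. 2008). In this paper, we give the first constant-factor approximation algorithm for L-BBFL. It is randomized, and its ratio is $3933$ in general, $2622$ for soft capacities with any number of cable types, and $1311$ for piecewise linear concave costs. Moreover, it routes each customer along a single path, and the ratios still hold if customers may be rejected at a penalty.
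\end{abstract}

\section{Introduction}
In Capacitated-Cable Facility Location (CCFL)~\cite{RS06}, we are given a metric space with $n$ customers and some candidate sites. We open facilities at some sites and install copies of a cable of fixed capacity, so that all demand can flow to open facilities. The objective is to minimize the opening cost plus the cable cost.

In Buy-at-Bulk Facility Location (BBFL), sending $x$ units through an edge $e$ costs $f(x)\cdot w(e)$, where $w(e)$ is the length of $e$ and $f$ is nondecreasing and subadditive. The main example is a \emph{catalog} of cable types, each with a capacity and a price. In that case, $f(x)$ is the least price of a multiset of cables with total capacity at least $x$.

Real facilities also cost more when they handle more. A switching center, for instance, is assembled from modules of limited capacity, which is known as a \emph{soft capacity}. In BBFL with Load-dependent facility costs (L-BBFL), a site $u$ that receives $q$ units costs $\Phi_u(q)$, where $\Phi_u$ is nondecreasing and subadditive. The functions of different sites may be unrelated.

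For example, consider a path $v_1v_2u$ with edges of length $1$, where $v_1$ and $v_2$ have demand $3$ each. Suppose that a cable of capacity $3$ costs $2$, a cable of capacity $10$ costs $3$, and site $u$ offers modules of capacity $4$ at price $5$. The two edges carry $3$ and $6$ units, and $u$ needs two modules. So, the cost is $2+3+10=15$.

When $f$ is linear, a per-unit facility cost can be modeled by a pendant edge, and L-BBFL reduces to ordinary facility location. This fails for other $f$, because large flows get a discount on the pendant edge that the facility does not give. Thus, merging two flows may save cable cost and still force one of them to a more expensive facility.

\subsection{Related Works}
Throughout, a $\rho$-approximation algorithm runs in polynomial time and returns a solution of expected cost at most $\rho$ times the optimum.

\textbf{One cable type.}
Ravi and Sinha~\cite{RS06} gave constant ratios for CCFL. Answering their question on facility capacities, Chen and Chen~\cite{CC09} obtained the ratio $19.84$ for soft capacities. Zhao and Xiao~\cite{ZX26a} recently obtained a constant ratio for hard capacities with split demands. For linear $f$, soft capacities and concave facility costs were treated in~\cite{MYZ06,HMM03}.

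\textbf{Several cable types.}
For a single free facility, Guha et al.~\cite{GMM09} gave the first constant ratio, which was improved in a series of papers including~\cite{GKR03,GR10}. For fixed opening costs and $K$ cable types, the ratio $O(K)$ was proved in~\cite{RS02,FRSS19}, and there is an approximation scheme on trees~\cite{NV26}. Very recently, Zhao and Xiao~\cite{ZX26b} gave a constant ratio for BBFL with fixed opening costs, by a reduction to facility location with penalties. The papers \cite{CC09} and~\cite{ZX26b} are the closest to ours.

\textbf{Nonuniform costs.}
L-BBFL is the single-sink buy-at-bulk problem in which the edges at the sink have arbitrary subadditive costs and all other edges share one function. Hence, the cost-distance algorithm of Meyerson et al.~\cite{MMP08} gives the ratio $O(\log n)$. We know of no better bound, even for soft capacities with a catalog of cables. If all edges may have their own functions, a constant ratio is impossible unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log\log n)})$~\cite{CGNS08}.

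\subsection{Our Results}
We show that L-BBFL has a constant-factor approximation algorithm. Table~\ref{res} compares this with earlier results. We have not optimized the constants, and we claim no improvement in the special cases where a constant was known.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c}
\hline
\textbf{Edge cost} & \textbf{Facility cost} & \textbf{Previous ratio} & \textbf{This paper}\\
\hline
one cable type & soft capacities & $19.84$~\cite{CC09} & --\\
subadditive & fixed & $O(1)$~\cite{ZX26b} & --\\
\hline
piecewise linear concave & piecewise linear concave & $O(\log n)$~\cite{MMP08} & $\mathbf{1311}$ (Thm.~\ref{main})\\
catalog of cables & soft capacities & $O(\log n)$~\cite{MMP08} & $\mathbf{2622}$ (Cor.~\ref{soft})\\
subadditive & subadditive & $O(\log n)$~\cite{MMP08} & $\mathbf{3933}$ (Thm.~\ref{general})\\
\hline
\end{tabular}
\caption{Previous and new approximation ratios. The new ratios also hold with penalties.}
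\label{res}
\end{table}

One step of our algorithm uses a random initial load, as in the algorithm of Zhao and Xiao~\cite{ZX25} for cumulative vehicle routing, where carrying $x$ units costs $a+bx$ per unit length. Their vehicle uses an artificial capacity chosen from $a/b$ and starts with a uniformly random load. Customers that do not suit this capacity are taken out of the tour and served separately.

\textbf{The phases.}
A concave $f$ is a minimum of many functions $a+bx$, so we use a sequence of artificial capacities $s_1<s_2<\cdots$. Phase $j$ gathers goods into stocks of size at least $s_j$. We design two algorithms for a phase.
\begin{itemize}
\item $ALG.1$ is used when $f$ is nearly linear between $s_{j-1}$ and $s_j$. It clusters the goods by balls.
\item $ALG.2$ is used when $f$ is nearly constant there. It builds a forest and sweeps the large trees with a randomly loaded vehicle.
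\end{itemize}
In each phase, some customers are taken out and served separately, and the others go on to the next phase.

\textbf{Whom to take out.}
In~\cite{ZX25}, this is decided by the size of the demand. Here, the right phase for a customer depends on the size of its component in an optimal solution, which we do not know. A customer that leaves too early misses a discount. A customer that stays too long may be charged a per-unit facility cost in every later phase, which loses a logarithmic factor.

We therefore let the phases distribute their cost to the customers as \emph{charges}. The charges for staying are bounded when the optimal component is large, and the charges for leaving are bounded when it is small. So, a customer that leaves at a median of a distribution over component sizes has each bound available with constant probability. We find suitable distributions by rerunning the phases and applying multiplicative weights to the charges.

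\textbf{Known ingredients.}
Alternating facility-location and tree phases with unbiased consolidation is due to Guha et al.~\cite{GMM09}. The random initial load comes from tour partitioning~\cite{HK85,GNR12}, and it appears in network design as the redistribution lemma of~\cite{GKR03}. $ALG.1$ adapts the radii of Mettu and Plaxton~\cite{MP03}. $ALG.2$ adapts moat growing~\cite{AKR95,GW95}, with expiry times as in~\cite{KLSZ08}. Rounding by quantiles is a form of filtering~\cite{LV92}. Searching for fractional information about the optimum by repeatedly running a construction is also used, with the ellipsoid method, in~\cite{ZX26a}. Our contribution is the system of charges and the way it determines when each customer leaves.

The routine proofs of the lemmas marked with `*' are given in Appendix~\ref{omitted}.

\section{Notations}
Let $(V,w)$ be a finite metric space, viewed as a complete graph, where zero distances are allowed. Let $C\subseteq V$ be the set of customers and $n\coloneq|C|$. Each $v\in C$ has a positive integer demand $d_v$, and $D\coloneq\sum_{v}d_v$. For an edge set $H$, we write $w(H)\coloneq\sum_{e\in H}w(e)$, and for a vector $m$ on $C$, we write $m(S)\coloneq\sum_{v\in S}m_v$. The indicator of a condition is $\ind{\cdot}$.

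\subsection{Problem Definitions}
\begin{definition}[\textbf{L-BBFL}]
We are given $(V,w)$, $C$, $d$, a nonempty set of sites $U\subseteq V$, and penalties $p_v\in\mathbb{Q}_{\ge0}\cup\{\infty\}$. We are also given value oracles for nondecreasing subadditive functions $f$ and $\Phi_u$ $(u\in U)$ on the nonnegative integers, all vanishing at $0$. A solution rejects some customers and sends the demand of all others to sites by an integral flow. If edge $e$ carries $x_e$ units and site $u$ receives $q_u$ units, its cost is
\[
\sum_{e}w(e)f(x_e)+\sum_{u\in U}\Phi_u(q_u)+\sum_{v\text{ rejected}}p_v .
\]
\end{definition}
The version without penalties has $p_v=\infty$ for all $v$. We first replace all cost functions by concave ones.

\begin{lemma}[*]\label{concave}
Let $g$ be nondecreasing and subadditive with $g(0)=0$. In polynomial time, we can find a minimum $\hat g$ of affine functions with nonnegative coefficients such that $g(x)\le\hat g(x)\le3g(x)$ for all integers $1\le x\le D$. If $g$ is given by a catalog, the factor $3$ can be replaced by $2$.
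\end{lemma}

We regard each affine piece of $\hat\Phi_u$ as a separate \emph{facility} located at $u$. This leads to a \emph{concave instance}, which has the following form.
\begin{itemize}
\item We have $f(0)=0$, and for $x>0$, $f(x)$ is an explicit minimum of affine functions with nonnegative coefficients.
\item There is a set $I$ of facilities, and facility $i$ costs $\phi_i+\psi_iq$ if it receives $q>0$ units.
\item Flows may be fractional.
\end{itemize}
Then $f$ is nondecreasing and subadditive, and $f(x)/x$ is nonincreasing. We assume $f(1)>0$, since otherwise we may replace $w$ by $0$ and $f(x)$ by $x$. Up to and including Theorem~\ref{main}, all instances are concave, and $\OPT$ denotes their optimum.

\subsection{The Reference Solution}
A \emph{forest solution} consists of vertex-disjoint trees that contain all customers that are not rejected. Each tree is rooted at one facility, which receives all the demand served by the tree.

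\begin{lemma}[*]\label{forest}
Any solution of a concave instance can be turned in polynomial time into a forest solution of no greater cost.
\end{lemma}

We fix an optimal forest solution and call its trees the \emph{optimal trees}. An optimal tree $T$ serves a set $C_T$ of total demand $D_T\ge1$, and its root facility has parameters $\phi_T$ and $\psi_T$. Let $x_e$ be the demand of the customers of $C_T$ below edge $e$. Then
\[
\cost(T)\coloneq\net(T)+\phi_T+\psi_TD_T,\qquad\text{where}\quad\net(T)\coloneq\sum_{e\in T}w(e)f(x_e).
\]

Next, we define the artificial capacities. Let $s_0\coloneq1$. As long as $s_{j-1}\le D$, let $r_j\coloneq f(s_{j-1})/s_{j-1}$, and let $s_j$ be the largest $x\le2D$ such that
\[
f(x)/x\ge r_j/2\quad\text{if $j$ is odd},\qquad\qquad f(x)\le2f(s_{j-1})\quad\text{if $j$ is even}.
\]
Let $J$ be the first index with $s_J>D$.

\begin{lemma}[*]\label{ladder}
We have $s_j\ge2s_{j-1}$ for $1\le j\le J$, and hence $J\le1+\log_2D$. Moreover, for $0\le x\le D$,
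\[
\sum_{j\text{ odd}}r_j\min\{x,s_j\}\le8f(x)\qquad\text{and}\qquad\sum_{j\text{ even}}f(s_j)\min\{1,x/s_{j-1}\}\le8f(x).
\]
\end{lemma}

The \emph{level} $\ell(T)$ of an optimal tree is the index $\ell$ with $s_{\ell-1}\le D_T<s_\ell$.

\section{Two Algorithms for One Phase}
An algorithm for phase $j$ receives a set $P\subseteq C$, where each $v\in P$ holds a \emph{stock} of $m_v\ge s_{j-1}$ units. It delivers some goods to facilities and rearranges the rest within $P$. The new stocks $m'_v$ will satisfy
\begin{equation}\label{inv}
m'_v=0\ \text{ or }\ m'_v\ge s_j,\qquad\text{and}\qquad\E[m'_v]\le m_v .
\end{equation}
We price a shipment of $x$ units from $u$ to $v$ at $f(x)w(u,v)$, and a delivery of $x>0$ units to facility $i$ at $\phi_i+\psi_ix$. By subadditivity, the superposition of all shipments and deliveries costs at most the sum of their prices.

The algorithm also returns a charge $c_v\ge0$ for each $v\in P$. To analyze the charges, we consider an optimal tree $T$ and a set $S\subseteq P\cap C_T$. We write $M\coloneq m(S)$, and we let $m_e$ be the total stock of the members of $S$ below the edge $e\in T$. All expectations in this section are for fixed input stocks.

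\subsection{The First Algorithm}
Let $j$ be odd, and write $r=r_j$ and $s=s_j$. Any shipment of $x\ge s_{j-1}$ units has a price of at most $rx$ per unit length.

Let $\mu(v,\rho)$ be the total stock of the members of $P$ at distance at most $\rho$ from $v$. The \emph{radius} $\rho_v$ of $v\in P$ is the least $\rho\ge0$ for which one of the following holds:
\begin{enumerate}
\item[(R1)] $\mu(v,\rho)\ge s$;
\item[(R2)] some facility $i$ satisfies $r\cdot w(v,i)+\psi_i+\phi_i/\mu(v,\rho)\le r\rho$.
\end{enumerate}
Both conditions are preserved when $\rho$ grows, and (R2) holds for large $\rho$. A condition that holds for $(v,\rho)$ also holds for $(u,\rho+w(u,v))$. Therefore,
\begin{equation}\label{lip}
\rho_u\le\rho_v+w(u,v)\qquad\text{for all }u,v\in P.
\end{equation}
The details are shown in Algorithm~\ref{alg1}.

\begin{algorithm}[ht]
\caption{An algorithm for an odd phase ($ALG.1(j,P)$)}\label{alg1}
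\small
\begin{algorithmic}[1]
\State Scan $P$ by nondecreasing radius. Make $v$ a \emph{center} unless an earlier center is within distance $2\rho_v$.
\State Ship each stock $m_v$ to a nearest center $o(v)$, and set $c_v\coloneq r\,m_v\,w(v,o(v))$.
\For{each center $o$, with group $G=\{v\mid o(v)=o\}$}
\If{$m(G)\ge s$}
\State Pick one $v\in G$ with probability $m_v/m(G)$, and ship all $m(G)$ units to it.
\State Add $r\,m(G)\,w(v,o)$ to the charge of this $v$.
\Else
\State Ship and deliver all $m(G)$ units to a facility that satisfies (R2) for $(o,\rho_o)$.
\State Add $r\,m_v\,\rho_o$ to $c_v$ for every $v\in G$.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsubsection{The analysis}
\begin{lemma}\label{odd1}
$ALG.1$ is well defined and satisfies \eqref{inv}. Its total price is at most $\sum_{v\in P}c_v$, and $\E[c_v]\le5r\,m_v\rho_v$ for each $v\in P$.
\end{lemma}
\begin{proof}
Two centers $o$ and $o'$ satisfy $w(o,o')>2\max\{\rho_o,\rho_{o'}\}$. So, every member of $P$ within distance $\rho_o$ of $o$ belongs to the group $G$ of $o$, and $m(G)\ge\mu(o,\rho_o)$. If $m(G)<s$, then (R1) fails for $(o,\rho_o)$, and thus (R2) holds for some facility $i$. Shipping to $i$ and delivering there has a price of at most
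\[
m(G)\Big(r\cdot w(o,i)+\psi_i+\frac{\phi_i}{\mu(o,\rho_o)}\Big)\le r\,m(G)\,\rho_o,
\]
which the charges cover. The other shipments are charged directly. In a group with $m(G)\ge s$, we have $m'_v\in\{0,m(G)\}$ and $\E[m'_v]=m_v$. In the other groups, $m'_v=0$. This proves \eqref{inv}.

By construction, $w(v,o(v))\le2\rho_v$, and then $\rho_{o(v)}\le3\rho_v$ by \eqref{lip}. Hence, $\E[c_v]\le(2+2)r\,m_v\rho_v$ in a group with $m(G)\ge s$, and $c_v\le(2+3)r\,m_v\rho_v$ otherwise.
\end{proof}

\begin{lemma}\label{odd2}
In $ALG.1$, for any optimal tree $T$ and any $S\subseteq P\cap C_T$, we have
\[
\E\Big[\sum_{v\in S}c_v\Big]\le30\,r_j\sum_{e\in T}w(e)\min\{m_e,s_j\}+\ind{0<M<2s_j}\cdot(10\phi_T+5\psi_TM).
\]
\end{lemma}
\begin{proof}
Let $Z\coloneq\sum_{e\in T}w(e)\min\{m_e,s\}$, and assume $M>0$. By Lemma~\ref{odd1}, it suffices to prove
\[
r\sum_{v\in S}m_v\rho_v\le6rZ+\ind{M<2s}\cdot(2\phi_T+\psi_TM).
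\]

\textbf{Case 1: $M\ge2s$.}
Place the members of $S$, in a depth-first order of $T$, as consecutive arcs of lengths $m_v$ on a circle of circumference $M$. Let $v(x)$ be the member that covers the point $x$. The members below an edge $e$ form an arc of length $m_e$. For $t\ge0$, the points $x$ such that exactly one of $x$ and $x+t$ lies in this arc have measure at most $2\min\{m_e,t\}$. Bounding distances by paths in $T$ gives
\[
\int w\big(v(x),v(x+t)\big)\,dx\le2\sum_{e\in T}w(e)\min\{m_e,t\}.
\]
Let $a(x)$ be the average of $w(v(x),v(x+t))$ over $t\in[0,2s]$. Since the right side is concave in $t$, we obtain $\int a(x)\,dx\le2Z$. By Markov's inequality, the values $t\in[0,2s]$ with $w(v(x),v(x+t))\le2a(x)$ have measure at least $s$. As $2s\le M$, this gives $\mu(v(x),2a(x))\ge s$, and so $\rho_{v(x)}\le2a(x)$ by (R1). Integrating over $x$ yields $\sum_{v\in S}m_v\rho_v\le4Z$.

\textbf{Case 2: $M<2s$.}
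Let $i$ be the root facility of $T$, and let $\bar w\coloneq\sum_{v\in S}m_vw(v,i)/M$. Since $m_e<2s$ for each $e$, we have $M\bar w\le\sum_{e\in T}w(e)m_e\le2Z$. At least half of the stock of $S$ lies within distance $2\bar w$ of $i$. Thus, for each $v\in S$, facility $i$ satisfies (R2) at
\[
\rho=w(v,i)+2\bar w+(\psi_T+2\phi_T/M)/r .
\]
Summing over $S$ gives $r\sum_{v\in S}m_v\rho_v\le3rM\bar w+\psi_TM+2\phi_T\le6rZ+\psi_TM+2\phi_T$.
\end{proof}

\subsection{The Second Algorithm}
Let $j$ be even, and write $s=s_j$. A shipment of at most $s$ units has a price of at most $f(s)$ per unit length.

$ALG.2$ has two modes. Each mode defines a mass limit $\kappa$, an \emph{expiry time} $h(v)$ for each $v\in P$, and a linear order on $P$.
\begin{itemize}
\item In mode $\stay$, we set $\kappa\coloneq s$ and order $P$ by nondecreasing $h(v)$, where
\[
h(v)\coloneq\min_{i\in I}\big\{w(v,i)+(\phi_i+\psi_is)/f(s)\big\}.
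\]
\item In mode $\leave$, each $v\in P$ comes with a \emph{price limit} $\theta_v\in\Psi\coloneq\{\psi_i\mid i\in I\}$. We set $\kappa\coloneq\infty$, order $P$ by nondecreasing $\theta_v$, and let
\[
h(v)\coloneq\min_{i\in I:\ \psi_i\le\theta_v}\big\{w(v,i)+\phi_i/f(s)\big\}.
\]
\end{itemize}
The \emph{leader} of a nonempty set $X\subseteq P$ is its first member in this order.

\textbf{Growing.}
We grow a forest on $P$ in continuous time, starting with no edges. At time $\tau$, a component $X$ with leader $q$ is \emph{active} if $m(X)<\kappa$ and $\tau<h(q)$. Each active component $X$ increases a variable $y_X$ at unit rate. An edge $uv$ is \emph{tight} if $\sum_{X:|X\cap\{u,v\}|=1}y_X=w(u,v)$. Whenever a tight edge joins two components, we add it and merge them, one edge at a time. We stop when no component is active. At the end,
\begin{equation}\label{dual}
\sum_{X:\,|X\cap\{u,v\}|=1}y_X\le w(u,v)\qquad\text{for all }u,v\in P.
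\end{equation}
Let $\xi_v$ be the total time during which $v$ is the leader of an active component. Then $\sum_v\xi_v=\sum_Xy_X$.

\textbf{Pruning.}
A set $X$ with leader $q$ is \emph{complete} if $m(X)\ge\kappa$ or $\xi_q=h(q)$. A forest on $P$ is complete if all its components are complete. We examine the edges in reverse order of addition, and delete an edge whenever the forest is complete without it. Let $H$ be the result.

Algorithm~\ref{alg2} then moves the goods along $H$.

\begin{algorithm}[ht]
\caption{An algorithm for an even phase ($ALG.2(j,P,\text{mode})$)}\label{alg2}
\small
\begin{algorithmic}[1]
\State Compute $H$ and $\xi$ by growing and pruning, and set $c_v\coloneq5f(s)\xi_v$ for each $v\in P$.
\For{each component $X$ of $H$, with leader $q$}
\If{$m(X)<s$}
\State Ship all goods of $X$ along $H$ to $q$. Then ship and deliver them to the facility that attains $h(q)$.
\Else
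\State Let $\lambda\coloneq m(X)/\lfloor m(X)/s\rfloor$. Give an imaginary vehicle a load drawn uniformly from $[0,\lambda)$.
\State Visit $X$ in depth-first order. At $v$, pick up $m_v$ and unload the largest possible multiple $m'_v$ of $\lambda$.
\State Ship along $H$ the net flow that turns the stocks $m$ into the stocks $m'$.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsubsection{The analysis}
\begin{lemma}\label{moat}
The forest $H$ is complete, and $w(H)\le2\sum_{v\in P}\xi_v$.
\end{lemma}
\begin{proof}
We first note two facts.

\emph{A component that is inactive at some time is complete.} Suppose that $X$ is inactive at time $\tau$ and $m(X)<\kappa$. Its leader $q$ satisfies $h(q)\le\tau$. Before time $h(q)$, the component of $q$ was a subset of $X$, so it had leader $q$ and was active. Hence, $\xi_q=h(q)$.

\emph{A union of complete sets is complete.} If the union has stock less than $\kappa$, then the leader $q$ of each part satisfies $\xi_q=h(q)$. The leader of the union is one of these.

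By the first fact, the forest is complete when the growth stops, and pruning preserves this.

Now fix a time $\tau$ at which no event occurs. Call an edge \emph{late} if it was added after $\tau$. Let $H_\tau$ be the forest at the moment when pruning has examined exactly the late edges. It is complete, it contains all earlier edges, and it has the same late edges as $H$. Deleting a late edge $e$ makes $H_\tau$ incomplete. Otherwise, by the second fact, $e$ would have been deleted when it was examined.

Contract in $H_\tau$ the components that exist at time $\tau$. We claim that each resulting tree has at most one inactive leaf. Suppose that some tree has two inactive leaves $X_1$ and $X_2$. Both are complete by the first fact. We show that one of them can be cut off so that the rest of the tree is complete, which is a contradiction.

\textbf{Case 1: mode $\leave$.}
Cut off a leaf among $X_1,X_2$ that does not contain the leader of the tree. The rest has the same leader, and so it is complete because $\kappa=\infty$.

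\textbf{Case 2: mode $\stay$.}
Cut off $X_1$, and let $Y\supseteq X_2$ be the rest. If $m(Y)\ge s$, then $Y$ is complete. Otherwise, $m(X_2)<s$, so the leader of $X_2$ has expiry time at most $\tau$. By the choice of the order, the leader $q$ of $Y$ also has $h(q)\le\tau$. The component of $q$ at time $\tau$ has leader $q$ and stock less than $s$, and it is inactive. The first fact gives $\xi_q=h(q)$, so $Y$ is complete.

This proves the claim. In a tree with at most one inactive leaf, the degrees of the active nodes sum to at most twice their number. Let $\deg_H(X)$ be the number of edges of $H$ with exactly one end in $X$. All edges of $H$ are tight, so integrating over $\tau$ gives
\[
w(H)=\sum_Xy_X\deg_H(X)\le2\sum_Xy_X=2\sum_{v\in P}\xi_v.\qedhere
\]
\end{proof}

\begin{lemma}\label{even1}
$ALG.2$ satisfies \eqref{inv}. Its total price is at most $\sum_{v\in P}c_v$ in mode $\stay$, and at most $\sum_{v\in P}(c_v+m_v\theta_v)$ in mode $\leave$.
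\end{lemma}
\begin{proof}
First, consider a component with $m(X)\ge s$. We have $s\le\lambda<2s$. After each visit, the load of the vehicle is its initial load plus the stock visited so far, modulo $\lambda$. So, it is uniform on $[0,\lambda)$. Since $m_v-m'_v$ is the change of the load at $v$, we get $\E[m'_v]=m_v$. Also, $m'_v$ is a multiple of $\lambda\ge s$, so \eqref{inv} holds.

As $m(X)$ is a multiple of $\lambda$, the final load equals the initial load, and $m'(X)=m(X)$. The vertices below an edge of $H$ are visited consecutively. Thus, the net flow on that edge is a difference of two loads, and its absolute value is less than $2s$. Its price is at most $2f(s)$ per unit length.

Next, consider a component with $m(X)<s$. Its edges carry less than $s$ units, and its new stocks are zero. By Lemma~\ref{moat}, its leader satisfies $\xi_q=h(q)$. In mode $\stay$, the last shipment and the delivery have a price of at most $f(s)h(q)=f(s)\xi_q$. In mode $\leave$, there is an additional term $\psi_im(X)\le\theta_qm(X)\le\sum_{v\in X}m_v\theta_v$.

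Apart from these additional terms, the total price is at most $2f(s)w(H)+f(s)\sum_v\xi_v$. By Lemma~\ref{moat}, this is at most $5f(s)\sum_v\xi_v$.
\end{proof}

\begin{lemma}\label{even2}
Let $T$ be an optimal tree and $S\subseteq P\cap C_T$. In mode $\leave$, assume also that $\theta_v\ge\psi_T$ for all $v\in S$. Then
\[
\sum_{v\in S}c_v\le10f(s_j)\sum_{e\in T:\,m_e>0}w(e)+
\begin{cases}
\ind{0<M<s_j}\cdot(5\phi_T+5\psi_Ts_j)&\text{in mode }\stay,\\
\ind{M>0}\cdot5\phi_T&\text{in mode }\leave.
\end{cases}
\]
\end{lemma}
\begin{proof}
Assume $S\ne\emptyset$. The edges with $m_e>0$ form a tree $K$ that connects $S$ to the root of $T$. The quantity $\sum_{v\in S}\xi_v$ is the sum of $y_X$ over the components $X$ whose leader is in $S$. We split these components into two kinds.

If $S\not\subseteq X$, then $X$ separates $S$. Doubling $K$ and shortcutting gives a cycle through $S$ of length at most $2w(K)$. This cycle crosses each such $X$ at least twice. By \eqref{dual}, these components contribute at most $w(K)$.

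At any time, at most one component contains $S$. If it is active and its leader is in $S$, then $M<\kappa$ and the time is less than $\max_{v\in S}h(v)$. Therefore,
\[
\sum_{v\in S}\xi_v\le w(K)+\ind{M<\kappa}\cdot\max_{v\in S}h(v).
\]
For each $v\in S$, the root facility of $T$ is a candidate in the definition of $h(v)$, and its distance from $v$ is at most $w(K)$. So, $h(v)\le w(K)+(\phi_T+\psi_Ts)/f(s)$ in mode $\stay$, and $h(v)\le w(K)+\phi_T/f(s)$ in mode $\leave$. Multiplying by $5f(s)$ proves the lemma.
\end{proof}

\section{An Algorithm for L-BBFL}

\subsection{The Algorithm}
A \emph{plan} either rejects a customer $v$, or accepts it with a \emph{leaving phase} $k_v\in\{1,\dots,J\}$ and a price limit $\theta_v\in\Psi$. Given a plan, $ALG.3$ runs the phases in order. In each phase, it handles the staying and the leaving customers separately.

A leaving customer may still hold a stock of at least $s_j$ units after phase $j$. This stock is sent directly to a facility that attains
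\[
\pi_j(v)\coloneq\min_{i\in I}\Big\{\frac{f(s_j)}{s_j}\,w(v,i)+\frac{\phi_i}{s_j}+\psi_i\Big\},
\]
at a price of at most $\pi_j(v)$ per unit. Algorithm~\ref{alg3} also records three totals for each accepted customer: $A_v$ for staying, $B_v$ for leaving, and $\Theta_v$ for the price limit.

\begin{algorithm}[ht]
\caption{Executing a plan ($ALG.3$)}\label{alg3}
\small
\begin{algorithmic}[1]
\State Set $m_v\coloneq d_v$ and $A_v\coloneq B_v\coloneq\Theta_v\coloneq0$ for accepted $v$. Set $m_v\coloneq0$ for rejected $v$.
\For{$j=1,\dots,J$}
\State Let $P^{\stay}_j\coloneq\{v\mid m_v>0,\ k_v>j\}$ and $P^{\leave}_j\coloneq\{v\mid m_v>0,\ k_v=j\}$.
\State If $j$ is odd, call $ALG.1$ on each of the two sets.
\State If $j$ is even, call $ALG.2$ on $P^{\stay}_j$ in mode $\stay$ and on $P^{\leave}_j$ in mode $\leave$.
\State For $v\in P^{\stay}_j$, add $c_v$ to $A_v$ and set $m_v\coloneq m'_v$.
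\For{$v\in P^{\leave}_j$}
\State Set $B_v\coloneq c_v+m'_v\pi_j(v)$. If $j$ is even, set $\Theta_v\coloneq m_v\theta_v$.
\State Send the remaining $m'_v$ units to a facility that attains $\pi_j(v)$, and set $m_v\coloneq0$.
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

By \eqref{inv}, every positive stock entering phase $j$ is at least $s_{j-1}$, as the two subroutines require. No stock remains after phase $J$, so the superposed shipments form a feasible solution. Let $W_v\coloneq p_v$ for rejected $v$, and $W_v\coloneq A_v+B_v+\Theta_v$ for accepted $v$. By Lemmas~\ref{odd1} and~\ref{even1}, in every outcome,
\begin{equation}\label{cover}
\text{the solution of $ALG.3$ costs at most }W\coloneq\sum_{v\in C}W_v .
\end{equation}

\subsubsection{The analysis}
A \emph{label} of a customer describes how an optimal solution might treat it. It is a pair $(\ell,\psi)\in\{1,\dots,J\}\times\Psi$ or, if $p_v<\infty$, the symbol $\reject$. The \emph{true label} $a^*_v$ is $(\ell(T),\psi_T)$ if $v\in C_T$, and $\reject$ if our optimal solution rejects $v$.

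A run of $ALG.3$ defines a \emph{loss} $L_v(a)\in[0,W_v]$ for each label $a$. If the plan rejects $v$, then $L_v(a)\coloneq p_v\cdot\ind{a=\reject}$. Otherwise, $L_v(\reject)\coloneq0$ and
\begin{equation}\label{loss}
L_v(\ell,\psi)\coloneq A_v\cdot\ind{\ell\ge k_v}+B_v\cdot\ind{\ell\le k_v,\ \psi\le\theta_v}+\Theta_v\cdot\ind{\psi\ge\theta_v}.
\end{equation}
The next lemma is the core of the analysis. It says that the true labels have small loss under every plan, however poor the plan is.

\begin{lemma}\label{key}
For every plan, $\E\big[\sum_{v\in C}L_v(a^*_v)\big]\le321\cdot\OPT$.
\end{lemma}
\begin{proof}
A customer with true label $\reject$ has a loss of at most $p_v$. So, it suffices to prove that the expected loss of $C_T$ is at most $321\cdot\cost(T)$ for each optimal tree $T$. Fix $T$, and let $\ell\coloneq\ell(T)$. Customers of $C_T$ that the plan rejects have zero loss, and we ignore them.

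Let $m^j_v$ be the stock of $v$ when phase $j$ begins, and let $c^j_v$ be its charge in that phase. By \eqref{inv}, the sequence $m^1_v,m^2_v,\dots$ is a nonnegative supermartingale, so $\E[m^j_v]\le d_v$. Define
\[
S_j\coloneq\begin{cases}
P^{\stay}_j\cap C_T&\text{if }j<\ell,\\
\{v\in P^{\leave}_j\cap C_T\mid\theta_v\ge\psi_T\}&\text{if }j\ge\ell,
\end{cases}
\qquad\text{and}\qquad M_j\coloneq m^j(S_j).
\]
The set $S_j$ is determined before phase $j$ begins.

The term $A_v$ appears in $L_v(a^*_v)$ only if $k_v\le\ell$, and then it consists of charges from phases $j<\ell$. The term $B_v$ appears only if $k_v\ge\ell$ and $\theta_v\ge\psi_T$. Let $m'_v$ denote the stock sent directly from $v$ at the end of phase $k_v$. Then
\begin{equation}\label{three}
\sum_{v\in C_T}L_v(a^*_v)\le\sum_{j=1}^J\sum_{v\in S_j}c^j_v+\sum_{v\in C_T:\,k_v\ge\ell}m'_v\pi_{k_v}(v)+\sum_{v\in C_T:\,\theta_v\le\psi_T}\Theta_v .
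\end{equation}
We apply Lemma~\ref{odd2} or Lemma~\ref{even2} to each $S_j$, conditioned on the earlier phases. We then bound the resulting terms one by one.

\textbf{The edge terms.}
Let $m^j_e$ be the stock of $S_j$ below $e\in T$. We have $\E[m^j_e]\le x_e$, and $m^j_e$ is either $0$ or at least $s_{j-1}$. Hence,
\[
\E[\min\{m^j_e,s_j\}]\le\min\{x_e,s_j\}\qquad\text{and}\qquad\Pr[m^j_e>0]\le\min\{1,x_e/s_{j-1}\}.
\]
By Lemma~\ref{ladder}, the edge terms of all phases have expectation at most $(30\cdot8+10\cdot8)\net(T)=320\,\net(T)$.

\textbf{The facility terms for $j<\ell$.}
In both lemmas, this term is at most $\ind{0<M_j<2s_j}\cdot(10\phi_T+10\psi_Ts_j)$. Since $\sum_{j<\ell}s_j\le2s_{\ell-1}\le2D_T$, the parts with $\psi_T$ sum to at most $20\psi_TD_T$.

For the parts with $\phi_T$, we count the phases $j<\ell$ with $0<M_j<2s_j$. For $j<\ell$, $M_j$ is the sum of $m^j_v$ over the set $\{v\in C_T\mid k_v>j\}$, which shrinks as $j$ grows. So, $(M_j)_{j<\ell}$ is a nonnegative supermartingale. Condition on the history up to the beginning of the first counted phase $j_0$, if there is one. For $j_0<j<\ell$, a positive $M_j$ is at least $s_{j-1}$, and Markov's inequality gives
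\[
\Pr[M_j>0]\le\min\{1,\ 2s_{j_0}/s_{j-1}\}\le\min\{1,\ 2^{\,2-(j-j_0)}\}.
\]
These probabilities sum to at most $3$. Thus, at most $4$ phases are counted in expectation, and they contribute at most $40\phi_T$.

\textbf{The facility terms for $j\ge\ell$.}
In both lemmas, this term is at most $10\phi_T\ind{M_j>0}+5\psi_TM_j$. Since $D_T<s_\ell$, we have
\[
\sum_{j\ge\ell}\Pr[M_j>0]\le1+\sum_{j>\ell}\frac{D_T}{s_{j-1}}\le3.
\]
Each customer has only one leaving phase, so $\sum_{j\ge\ell}\E[M_j]\le D_T$. These terms contribute at most $30\phi_T+5\psi_TD_T$.

\textbf{The direct shipments.}
Let $i$ be the root facility of $T$. If $k_v\ge\ell$, then $s_{k_v}>D_T$, and so
\[
\pi_{k_v}(v)\le\frac{f(D_T)}{D_T}\,w(v,i)+\frac{\phi_T}{D_T}+\psi_T .
\]
We have $\E[m'_v]\le d_v$ and $\sum_{v\in C_T}d_vw(v,i)\le\sum_{e\in T}w(e)x_e$. Also, $x_ef(D_T)/D_T\le f(x_e)$ since $x_e\le D_T$. Hence, the second sum in \eqref{three} has expectation at most $\cost(T)$.

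\textbf{The price limits.}
Since $\E[\Theta_v]\le d_v\theta_v$, the third sum in \eqref{three} has expectation at most $\psi_TD_T$.

Altogether, the expected loss of $C_T$ is at most $321\,\net(T)+71\phi_T+27\psi_TD_T\le321\cdot\cost(T)$.
\end{proof}

Conversely, for any distributions over the labels, there is a plan whose average loss is comparable to its cost.

\begin{lemma}\label{quantile}
Given a probability distribution $z_v$ on the labels of each customer $v$, we can find in polynomial time a plan such that $\sum_az_v(a)L_v(a)\ge W_v/4$ for every $v$ and every outcome of $ALG.3$.
\end{lemma}
\begin{proof}
If $z_v(\reject)\ge1/4$, we reject $v$, and the inequality is immediate. Otherwise, the pairs $(\ell,\psi)$ have total probability more than $3/4$. In what follows, events involving $\ell$ or $\psi$ contain only such pairs.

Let $k_v$ be the largest $k$ with $z_v(\ell\ge k)\ge1/4$. Let $\theta_v$ be the largest $\theta\in\Psi$ with $z_v(\psi\ge\theta)\ge1/4$. By maximality, $z_v(\ell>k_v)<1/4$ and $z_v(\psi>\theta_v)<1/4$. Therefore, $z_v(\ell\le k_v,\ \psi\le\theta_v)>1/4$. Each of the three indicators in \eqref{loss} thus has probability at least $1/4$.
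\end{proof}

\subsubsection{The applications}
It remains to find distributions whose average loss is not much larger than that of the true labels. We use the following standard result.

\begin{lemma}[Multiplicative weights~\cite{AHK12}]\label{mw}
Consider at most $Q$ actions, each with initial weight $1$, and let $0<\eta\le1/2$. In round $t$, let $z^t$ be proportional to the weights. Then an arbitrary vector $g^t$ with entries in $[0,1]$ is revealed, and the weight of each action $a$ is multiplied by $1-\eta g^t(a)$. After any number of rounds, every action $a^*$ satisfies
\[
\sum_t\sum_az^t(a)g^t(a)\le(1+\eta)\sum_tg^t(a^*)+\frac{\ln Q}{\eta}.
\]
\end{lemma}

Each customer runs its own copy of this method on its at most $Q\coloneq1+J|I|$ labels. Our final algorithm is shown in Algorithm~\ref{alg4}.

\begin{algorithm}[ht]
\caption{An approximation algorithm for concave instances ($APPROX$)}\label{alg4}
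\small
\begin{algorithmic}[1]
\State Let $\eta\coloneq1/100$ and $R\coloneq\lceil40000\,n\ln Q\rceil$. Give weight $1$ to every label of every customer.
\For{$t=1,\dots,R$}
\State Let $z^t_v$ be proportional to the weights of $v$, and obtain a plan by Lemma~\ref{quantile}.
\State Run $ALG.3$ with fresh randomness, obtaining $W^t$ and the losses $L^t_v$. If $W^t=0$, exit the loop.
\State Multiply the weight of each label $a$ of each customer $v$ by $1-\eta L^t_v(a)/W^t$.
\EndFor
\State Take the solution of a round with the least $W^t$, and return the forest solution given by Lemma~\ref{forest}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{main}
For concave instances, $APPROX$ is a randomized $1311$-approximation algorithm.
\end{theorem}
\begin{proof}
Let $\Lambda^t\coloneq\sum_vL^t_v(a^*_v)$, with $\Lambda^t\coloneq0$ for rounds that are not executed. Let $W^{\min}$ be the least $W^t$. By \eqref{cover} and Lemma~\ref{forest}, the output costs at most $W^{\min}$.

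Suppose that $W^{\min}>0$, so all $R$ rounds are executed. Apply Lemma~\ref{mw} to each customer $v$, with $g^t=L^t_v/W^t$ and the action $a^*_v$, and sum over $v$. By Lemma~\ref{quantile}, each round contributes at least $1/4$ to the left side. Hence,
\[
\frac R4\le1.01\sum_{t=1}^R\frac{\Lambda^t}{W^t}+100\,n\ln Q\le\frac{1.01}{W^{\min}}\sum_{t=1}^R\Lambda^t+\frac R{400}.
\]
It follows that $W^{\min}\le\sum_t\Lambda^t/(0.245R)$, and this also holds when $W^{\min}=0$.

The plan of round $t$ depends only on the earlier rounds. So, Lemma~\ref{key} gives $\E[\Lambda^t]\le321\cdot\OPT$, and we conclude that
\[
\E[W^{\min}]\le\frac{321}{0.245}\cdot\OPT\le1311\cdot\OPT.
\]

For the running time, there are polynomially many rounds, each with $J\le1+\log_2D$ phases. The growth in $ALG.2$ has $O(n)$ events, and the outcome of a sweep changes at only $O(n)$ values of the initial load. Each $s_j$ is obtained from $s_{j-1}$ by a linear fractional map with coefficients taken from $f$. In each phase, a common denominator of the stocks grows by $O(n\log(2D))$ bits. Thus, all numbers have polynomial length.
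\end{proof}

\begin{theorem}\label{general}
For L-BBFL, there is a randomized $3933$-approximation algorithm. Its solution sends each accepted customer along a single path to a single site.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{concave} to $f$ and to every $\Phi_u$. Some optimal solution of the original instance has no flow cycles, so its loads are integers of size at most $D$. Hence, the concave instance has an optimum of at most $3$ times the original one. By Theorem~\ref{main}, we find a forest solution of expected cost at most $3\cdot1311$ times the original optimum. Its loads are integers of size at most $D$, so its original cost is no larger than its concave cost.
\end{proof}

A soft capacity is a catalog with one type. Using the factor $2$ in Lemma~\ref{concave}, the same proof gives the following result.

\begin{corollary}\label{soft}
For facility location with soft capacities and any number of cable types, there is a randomized $2622$-approximation algorithm. This remains true with penalties, and when each site has its own catalog of modules.
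\end{corollary}

Since our solutions are forests and are compared with an optimum that may split demands, all the ratios hold for both the splittable and the single-path versions.

\section{Conclusion}
We obtained a constant approximation ratio for buy-at-bulk facility location in which every site has its own subadditive cost. The algorithm gathers goods under a sequence of artificial capacities, and it uses its own charges to decide when each customer should be taken out.

Our constants are large and our algorithm is randomized, so a much smaller ratio and a deterministic algorithm are both natural goals. Our method also relies on the fact that the per-unit cost of a facility does not increase with its load. Hard capacities violate this, and they are not covered by our result.

\begin{problem}
Is there a constant-factor approximation algorithm for BBFL with hard facility capacities, split demands, and several cable types?
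\end{problem}

\appendix
\section{Omitted Proofs}\label{omitted}

\subsection{Proof of Lemma~\ref{concave}}
Let $\hat g(x)\coloneq\min_ag(a)(1+x/a)$, where $a$ ranges over the powers of two in $[1,D]$. By monotonicity and subadditivity, $g(x)\le\lceil x/a\rceil g(a)\le g(a)(1+x/a)$ for each $a$. If $a$ is the largest power of two with $a\le x$, then $g(a)(1+x/a)\le3g(x)$.

For a catalog with capacities $u_k$ and prices $\sigma_k$, let $\hat g(x)\coloneq\min_k\sigma_k(1+x/u_k)$. Buying $\lceil x/u_k\rceil$ copies of the minimizing type costs at most $\hat g(x)$, so $g(x)\le\hat g(x)$. Conversely, take a cheapest multiset for $x\ge1$, and let $k$ be a type in it with the least $\sigma_k/u_k$. Then $\sigma_k\le g(x)$ and $\sigma_kx/u_k\le g(x)$, so $\hat g(x)\le2g(x)$.\qed

\subsection{Proof of Lemma~\ref{forest}}
Add a sink, and join it to the location of each facility $i$ by an edge that costs $\phi_i+\psi_iq$ at load $q>0$ and nothing at load $0$. A solution is now a flow to this sink, and every edge cost is a nondecreasing concave function on $[0,\infty)$. Orient each edge along its net flow.

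Suppose that the edges with positive flow contain an undirected cycle. If all its edges point the same way around the cycle, decrease their flows equally until one becomes zero. Otherwise, we can shift flow around the cycle in either direction until some flow becomes zero. The cost is concave in the amount shifted, so one of the two extreme shifts does not increase it.

Each step removes an edge from the support and adds none. At the end, the support is a tree that contains the sink and all customers that are not rejected. Deleting the sink gives a forest solution.\qed

\subsection{Proof of Lemma~\ref{ladder}}
Since $f(s_{j-1})\le f(2s_{j-1})\le2f(s_{j-1})$ and $2s_{j-1}\le2D$, the value $2s_{j-1}$ is a candidate for $s_j$. Hence, $s_j\ge2s_{j-1}$. For $j<J$, we have $s_j<2D$, so the inequality that defines $s_j$ is tight by continuity. Thus, for odd $j$ with $j+2\le J$,
\[
f(s_{j+2})\ge f(s_{j+1})=2f(s_j)\qquad\text{and}\qquad r_{j+2}\le f(s_j)/s_j=r_j/2 .
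\]
Moreover, $r_j\le2f(s_j)/s_j$ for every odd $j$.

Let $0<x\le D$. The odd terms with $s_j\le x$ are at most $2f(s_j)$. These bounds at least double from one term to the next, and the last one is at most $2f(x)$. The odd terms with $s_j>x$ equal $r_jx$. They at least halve from one term to the next, and the first one is at most $2xf(s_j)/s_j\le2f(x)$. So, each of the two groups sums to at most $4f(x)$.

For even $j$, we have $f(s_j)\le2f(s_{j-1})=r_{j-1}s_{j-1}$. Therefore, the $j$-th even term is at most $r_{j-1}\min\{x,s_{j-1}\}$, which is the preceding odd term.\qed

\begin{thebibliography}{99}\small
\bibitem{AKR95} A. Agrawal, P. Klein, and R. Ravi. When trees collide: an approximation algorithm for the generalized Steiner problem on networks. \emph{SIAM J. Comput.}, 24(3), 1995.
\bibitem{AHK12} S. Arora, E. Hazan, and S. Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory Comput.}, 8, 2012.
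\bibitem{CC09} X. Chen and B. Chen. Approximation algorithms for soft-capacitated facility location in capacitated network design. \emph{Algorithmica}, 53(3), 2009.
\bibitem{CGNS08} J. Chuzhoy, A. Gupta, J. Naor, and A. Sinha. On the approximability of some network design problems. \emph{ACM Trans. Algorithms}, 4(2), 2008.
\bibitem{FRSS19} Z. Friggstad, M. Rezapour, M. R. Salavatipour, and J. A. Soto. LP-based approximation algorithms for facility location in buy-at-bulk network design. \emph{Algorithmica}, 81(3), 2019.
\bibitem{GW95} M. X. Goemans and D. P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.}, 24(2), 1995.
\bibitem{GR10} F. Grandoni and T. Rothvo\ss. Network design via core detouring for problems without a core. In \emph{ICALP}, 2010.
\bibitem{GMM09} S. Guha, A. Meyerson, and K. Munagala. A constant factor approximation for the single sink edge installation problem. \emph{SIAM J. Comput.}, 38(6), 2009.
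\bibitem{GKR03} A. Gupta, A. Kumar, and T. Roughgarden. Simpler and better approximation algorithms for network design. In \emph{STOC}, 2003.
\bibitem{GNR12} A. Gupta, V. Nagarajan, and R. Ravi. Approximation algorithms for VRP with stochastic demands. \emph{Oper. Res.}, 60(1), 2012.
\bibitem{HK85} M. Haimovich and A. H. G. Rinnooy Kan. Bounds and heuristics for capacitated routing problems. \emph{Math. Oper. Res.}, 10(4), 1985.
\bibitem{HMM03} M. Hajiaghayi, M. Mahdian, and V. S. Mirrokni. The facility location problem with general cost functions. \emph{Networks}, 42(1), 2003.
\bibitem{KLSZ08} J. K\"onemann, S. Leonardi, G. Sch\"afer, and S. van Zwam. A group-strategyproof cost sharing mechanism for the Steiner forest game. \emph{SIAM J. Comput.}, 37(5), 2008.
\bibitem{LV92} J.-H. Lin and J. S. Vitter. $\varepsilon$-approximations with minimum packing constraint violation. In \emph{STOC}, 1992.
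\bibitem{MYZ06} M. Mahdian, Y. Ye, and J. Zhang. Approximation algorithms for metric facility location problems. \emph{SIAM J. Comput.}, 36(2), 2006.
\bibitem{MP03} R. R. Mettu and C. G. Plaxton. The online median problem. \emph{SIAM J. Comput.}, 32(3), 2003.
\bibitem{MMP08} A. Meyerson, K. Munagala, and S. Plotkin. Cost-distance: two metric network design. \emph{SIAM J. Comput.}, 38(4), 2008.
\bibitem{NV26} S. Nematollahi and D. Vaz. Buy-at-bulk facility location on trees. arXiv:2608.26337, 2026.
\bibitem{RS02} R. Ravi and A. Sinha. Integrated logistics: approximation algorithms combining facility location and network design. In \emph{IPCO}, 2002.
\bibitem{RS06} R. Ravi and A. Sinha. Approximation algorithms for problems combining facility location and network design. \emph{Oper. Res.}, 54(1), 2006.
\bibitem{ZX25} J. Zhao and M. Xiao. Approximation algorithms for the cumulative vehicle routing problem with stochastic demands. arXiv:2507.08316, 2025.
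\bibitem{ZX26a} J. Zhao and M. Xiao. A constant-factor approximation for capacitated-cable facility location with hard facility capacities. arXiv:2611.40341, 2026.
\bibitem{ZX26b} J. Zhao and M. Xiao. Constant-factor approximations for capacitated-cable facility location with multiple cable types. arXiv:2612.12877, 2026.
\end{thebibliography}

\end{document}
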